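\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathrm{Exp}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\est}{\textup{\textbf{Estimate}}}
\newcommand{\mainalg}{\textup{\textbf{Approx-moment}}}

\title{Degree Distribution Moments and Degeneracy:\\ A Proof Without Buckets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph on $n$ vertices, and let
$\mu_s=\frac1n\sum_v d_v^s$ for $s\ge 1$. Eden, Ron, and Seshadhri (ICALP 17,
SIDMA 19) showed how to approximate $\mu_s$ within a factor $1\pm\eps$ from
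random vertices, degree queries, and random neighbors, in time governed by the
degeneracy of $G$. Their main variance bound uses two levels of bucketing, and
general graphs need a separate argument.

We give a short, self-contained proof of their theorem for all real $s\ge1$.
The variance bound follows from splitting each out-neighborhood in two and
counting how often each vertex occurs. The same bound covers general graphs.
The algorithm has a single sample size, which it doubles until a simple test
is passed. The proof also gives a stronger theorem: the factor $2^s$ and all
logarithmic factors disappear from the running time, and the hidden constant
is absolute.
\end{abstract}

\section{Introduction}\label{sec:intro}

A few uniform samples say little about the mean of an arbitrary list of $n$
numbers. They say much more when the list is the degree sequence of a graph.
Feige~\cite{Feige} obtained a $(2+\eps)$-approximation of the average degree
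from about $\sqrt n$ random degrees, in graphs with no isolated vertices.
Goldreich and Ron~\cite{GR} improved the factor to $1+\eps$ by using neighbor
queries. Gonen, Ron, and Shavitt~\cite{GRS} (GRS) extended this to star
counts, and thereby to higher moments. Eden, Ron, and Seshadhri~\cite{ERS}
(ERS) then simplified the algorithm and showed that the problem is easier when
the graph has no dense subgraph. Their theorem is the subject of this paper.

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge1$ edges,
and $d_v$ is the degree of $v$. We write $M=\sum_v d_v^s$ and $\mu_s=M/n$. The
\emph{degeneracy} $\kappa$ of $G$ is the largest minimum degree of a subgraph
of $G$.

\bigskip
\noindent{\bf The Degree Distribution Moment Estimation (DDME) Problem.}
{\em The input consists of $n$, a real $s\ge1$, an accuracy $\eps$, and a bound
$\alpha\ge\kappa$, which may be $\infty$. In one query the algorithm can draw
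a uniform vertex, learn the degree of a vertex, or draw a uniform neighbor of
a vertex. With probability at least $2/3$ it must output a number in
$[(1-\eps)\mu_s,(1+\eps)\mu_s]$.}

\bigskip
As in~\cite{ERS}, vertices have distinct ordered ids, and arithmetic
(including powers) has unit cost. We assume $0<\eps\le1/2$, since a larger
$\eps$ can be replaced by $1/2$.

\subsection{Results}

We reprove the main theorem of ERS~\cite[Theorem~3]{ERS} in a stronger
form.\footnote{Numbered references to~\cite{ERS}, and comparisons with its
proof, are to the full version on arXiv. ERS also allow $\alpha$ to bound the
arboricity. In that case $\kappa\le2\alpha$, and running our algorithm with
$2\alpha$ at most doubles our time bound.}
The complete statement is Theorem~\ref{thm:main}. The following consequence
is easier to read.

\begin{theorem}\label{thm:intro}
There is an algorithm for DDME whose expected running time is
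\[
O\left(\frac1{\eps^2}\cdot\frac{n^{1-1/s}}{\mu_s^{1/s}}
\Big(\alpha^{1/s}+\min\{\alpha,\mu_s^{1/s}\}\Big)\right),
\]
where the hidden constant is absolute.
\end{theorem}

ERS obtain this bound with an extra factor $2^s\log^2n$ on the first term, and
a further factor $s\log n\cdot\log(s\log n)$ on both terms. For fixed $s$ and
$\eps$, Theorem~\ref{thm:main} is within a constant factor of the lower bounds
in~\cite[Section~7]{ERS}.

\subsection{From degeneracy to low variance}\label{sec:idea}

We use the weights introduced by ERS. Write $v\prec u$ if $(d_v,id(v))$ is
lexicographically smaller than $(d_u,id(u))$, and let $\Gamma^+(v)$ be the set
of neighbors $u$ of $v$ with $v\prec u$. For adjacent $v$ and $u$ put
\begin{equation}\label{eq:wt}
\wt(v,u)=\begin{cases}d_v^{s-1}+d_u^{s-1}&\text{if }v\prec u,\\
0&\text{otherwise,}\end{cases}
\qquad\text{and let}\qquad
\wt(v)=\sum_{u\in\Gamma^+(v)}\wt(v,u).
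\end{equation}
The vertex weights add up to $M$. The hard part of the theorem is to bound
$\sum_v\wt(v)^2$, which controls how many vertices must be sampled.

This would be easy if each $\Gamma^+(v)$ had at most $\kappa$ elements, but
these sets can be much larger. ERS therefore bucket the vertices by degree,
and for each bucket they partition $V$ again by the number of out-neighbors in
that bucket. We instead give each edge an \emph{owner}, one of its endpoints,
so that no vertex owns more than $\kappa$ edges. This cuts $\Gamma^+(v)$ into
two sets. The set reached by edges that $v$ owns is small. The other set may
be large, but each vertex lies in at most $\kappa$ sets of that kind. After one
use of H\"older's inequality, the two kinds obey the same bound. Owners appear
only in the analysis.

\subsection{Designing the algorithm}

As in ERS, we draw uniform vertices and then sample edges incident to them.
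The running time is the sum of the two sample sizes, so we lose nothing by
using one parameter $t$ for both. We divide the edge samples among the
vertices in proportion to their degrees, rounding up. This is the proportional
allocation of stratified sampling, and it needs no data structure.

The right value of $t$ is about $T(M)/\eps^2$, for an explicit function $T$
defined in Section~\ref{sec:main}. Since $M$ is unknown, we double $t$ until
it is comfortably large enough for the current estimate. The whole algorithm
is in Figure~\ref{fig:alg}.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\est$(t)$
\begin{compactenum}
\item Draw independent uniform vertices $v_1,\dots,v_t$, query their degrees,
and set $\tau=\frac1t\sum_i d_{v_i}$.
\item For each $i$, let $k_i=\lceil d_{v_i}/\tau\rceil$ (with $k_i=0$ if
$d_{v_i}=0$). Draw independent uniform neighbors $u_{i,1},\dots,u_{i,k_i}$ of
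$v_i$ and query their degrees.
\item Return
$\displaystyle X=\sum_{i=1}^t\sum_{j=1}^{k_i}
\frac nt\cdot\frac{d_{v_i}}{k_i}\cdot\wt(v_i,u_{i,j})$.
\end{compactenum}
\medskip
\mainalg$(n,s,\eps,\alpha)$

For $\ell=1,2,4,8,\dots$:
\begin{compactenum}
\item Let $X_\ell$ be the output of \est$(\lceil10^4\,\ell/\eps^2\rceil)$.
\item If $X_\ell>0$ and $\ell\ge20\,T(X_\ell)$, stop and return $X_\ell/n$.
\end{compactenum}
\end{minipage}}
\caption{The algorithm for DDME. The function $T$ is given by
Equation~\eqref{eq:T}.}
\label{fig:alg}
\end{figure}

\subsection{Simplicity of the proof}

Our proof uses only the inequalities of Markov, Cauchy--Schwarz, and H\"older.
It is simpler than that of ERS in four ways.
\begin{itemize}
\item One double count (Lemma~\ref{lem:key}) replaces the two-level bucketing
of~\cite[Lemma~13 and Claim~16]{ERS}. This is the main contribution.
\item That count loses only a constant factor, so it also gives the bound for
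general graphs. The separate analysis of high and low degrees
in~\cite[Lemma~10]{ERS} is not needed.
\item We bound the mean absolute error directly (Lemma~\ref{lem:error}). This
replaces the three good events and the conditioning on them
in~\cite[Lemma~7 and Theorem~8]{ERS}.
\item The search has one parameter and makes one call per round. It takes no
medians.
\end{itemize}

\subsection{Other related work}

The closest later work is a note of Eden and Seshadhri~\cite{ES}, which gives
a short analysis without logarithmic factors for $s=1$. It bounds the variance
by the Chiba--Nishizeki inequality
$\sum_{\{u,v\}\in E}\min\{d_u,d_v\}=O(\kappa m)$~\cite{CN}, and it does not
treat $s>1$. For $s=1$, Theorem~\ref{thm:main} gives the same bounds,
$O(\eps^{-2}\alpha/\mu_1)$ and $O(\eps^{-2}\sqrt{n/\mu_1})$. We rule out early
stopping as that note does, by summing Markov's inequality over a geometric
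series. The note points to Beretta, Chakrabarty, and Seshadhri~\cite{BCS} for
the same analysis in general graphs. For general $s$, the proof of ERS is the
simplest earlier one that we know of.

Charging edges to endpoints through an orientation of small out-degree is a
classical device. It underlies the Chiba--Nishizeki inequality and Hayes's
bound on the spectral radius~\cite{Hayes}. The orientation we use comes from
the smallest-last ordering of Matula and Beck~\cite{MB}. The elementary bounds
in Claim~\ref{clm:basic} are those used by ERS.

Moments have also been studied when uniform random edges are available, by
Aliakbarpour et al.~\cite{ABGPRY} and recently by Fan and Shin~\cite{FS}. That
model avoids the variance of the vertex weights, which is the difficulty here.

\section{The main theorem}\label{sec:main}

For $x>0$ let $T(x)=r(x)+q(x)$, where
\begin{equation}\label{eq:T}
r(x)=\min\left\{\frac{n\alpha^{1/s}}{x^{1/s}},\ \frac{n}{x^{1/(s+1)}}\right\},
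\qquad
q(x)=\min\left\{\frac{n\alpha}{x^{1/s}},\ \frac{n^s\alpha}{x},\ n^{1-1/s},\
\frac{n^{s-1/s}}{x^{1-1/s}}\right\}.
\end{equation}
If $\alpha=\infty$, the terms containing $\alpha$ are omitted.

\begin{theorem}\label{thm:main}
For every graph $G$ with an edge, every real $s\ge1$, every $0<\eps\le1/2$,
and every $\alpha\in[\kappa,\infty]$, \mainalg\ returns a value in
$[(1-\eps)\mu_s,(1+\eps)\mu_s]$ with probability greater than $2/3$. Its
expected running time and query complexity are $O(T(M)/\eps^2)$, where the
hidden constant is absolute.
\end{theorem}

Substituting $M=n\mu_s$ shows that $T(M)$ is at most each of
\begin{gather}
n^{1-1/s}\Big(\frac{\alpha}{\mu_s}\Big)^{1/s}
+\min\Big\{\frac{n^{1-1/s}\alpha}{\mu_s^{1/s}},\
\frac{n^{s-1}\alpha}{\mu_s}\Big\},\label{eq:deg}\\
\frac{n^{1-1/(s+1)}}{\mu_s^{1/(s+1)}}
+\min\Big\{n^{1-1/s},\ \frac{n^{s-1}}{\mu_s^{1-1/s}}\Big\}.\label{eq:gen}
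\end{gather}
These are the two bounds of~\cite[Theorem~3]{ERS} without their overhead
factors. Theorem~\ref{thm:intro} follows by keeping the first term of $r$ and
the first and third terms of $q$.

\paragraph{A misprint in the original statement.}
The last numerator in~\eqref{eq:gen} is printed as $n^{s-1-1/s}$
in~\cite[Theorem~3]{ERS}. The term that ERS restate and prove in their
Section~6 is $n^{s-1/s}/M^{1-1/s}=n^{s-1}/\mu_s^{1-1/s}$, as above.

The printed version cannot hold. For $s=2$, $\mu_2=\Theta(n)$, and constant
$\eps$, it would give $n^{1/3+o(1)}$ queries, while the construction
of~\cite{GRS,ERS} forces $\Omega(\sqrt n)$. To see this, take a
$\lfloor\sqrt n\rfloor$-regular bipartite graph $H$ on $n-2$ vertices and a
disjoint edge $\{a,b\}$. Deleting a perfect matching of $H$ and joining $a$ to
all of $H$ preserves the degrees in $H$ and roughly doubles $\mu_2$. With
random labels, the two graphs answer alike until a query meets $a$, $b$, or a
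changed edge. This has probability $O(1/\sqrt n)$ per query.

\section{The error of \est}\label{sec:error}

Let $\Delta$ be the maximum degree. Each edge contributes to the weights
in~\eqref{eq:wt} in exactly one direction, so
\[
\sum_v\wt(v)=\sum_{\{u,v\}\in E}\big(d_u^{s-1}+d_v^{s-1}\big)=M.
\]
Also, \est$(t)$ takes time $O(t)$: if $\tau>0$ then
$\sum_ik_i\le\sum_i(1+d_{v_i}/\tau)=2t$, and otherwise no neighbors are drawn.
Its error has one term for each stage of sampling.

\begin{lemma}\label{lem:error}
The output $X\ge0$ of \est$(t)$ satisfies $\EX[X]=M$ and
\[
\EX\,|X-M|\ \le\ \sqrt{\frac nt\sum_v\wt(v)^2}\ +\
2\sqrt{\frac{m\Delta^{s-1}M}{t}}\,.
\]
\end{lemma}

\begin{proof}
Let $R=(v_1,\dots,v_t)$. For a uniform neighbor $u$ of $v$, the mean of
$d_v\cdot\wt(v,u)$ is $\wt(v)$. Hence $W=\EX[X\mid R]$ equals
$\frac nt\sum_i\wt(v_i)$, and $\EX[X]=\EX[W]=M$. Since the $v_i$ are
independent,
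\[
\EX\,|W-M|\le\sqrt{\var[W]}\le\sqrt{\frac nt\sum_v\wt(v)^2}\,.
\]
Given $R$, the summands of $X$ are independent. They lie in $[0,b]$ for
$b=2n\tau\Delta^{s-1}/t$, because $d_{v_i}/k_i\le\tau$. A variable in $[0,b]$
has variance at most $b$ times its mean, so $\var[X\mid R]\le bW$. By
Cauchy--Schwarz and $\EX[\tau]=2m/n$,
\[
\EX\,|X-W|\le\EX\sqrt{bW}\le\sqrt{\EX[b]\cdot\EX[W]}
=2\sqrt{\frac{m\Delta^{s-1}M}{t}}\,.
\]
Add the two bounds.
\end{proof}

The second term needs only crude estimates.

\begin{claim}\label{clm:basic}
We have $m\Delta^{s-1}\le q(M)\cdot M$ and $n(\kappa/M)^{1/s}\le r(M)$.
Moreover, $r(M)\ge1/2$.
\end{claim}

\begin{proof}
Repeatedly deleting a vertex of minimum degree removes at most $\kappa$ edges
at a time, so $m\le\kappa n\le\alpha n$. H\"older's inequality gives
$m\le\sum_vd_v\le n^{1-1/s}M^{1/s}$. Clearly $\Delta\le\min\{M^{1/s},n\}$.
Therefore
\[
m\Delta^{s-1}\le\min\{\alpha n,\ n^{1-1/s}M^{1/s}\}\cdot
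\min\{M^{1-1/s},\ n^{s-1}\}=q(M)\cdot M.
\]
A subgraph of minimum degree $\kappa$ has more than $\kappa$ vertices, so
$M\ge\kappa^{s+1}$. Thus $\kappa\le\min\{\alpha,M^{1/(s+1)}\}$, which is the
second inequality. The third follows from the second, because
$M\le2m\cdot n^{s-1}\le2\kappa n^s$.
\end{proof}

\section{The degeneracy bound}\label{sec:key}

It remains to bound the first term in Lemma~\ref{lem:error}.

\begin{lemma}\label{lem:key}
For every real $s\ge1$,
\[
\sum_v\wt(v)^2\le16\,\kappa^{1/s}M^{2-1/s}.
\]
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of minimum degree, and say that it \emph{owns} the
edges deleted with it. Each edge has one owner, and a vertex $u$ owns at most
$\min\{\kappa,d_u\}$ edges. Split $\Gamma^+(v)$ into
\[
A_v=\{u\in\Gamma^+(v):v\text{ owns }\{u,v\}\}
\quad\text{and}\quad
B_v=\{u\in\Gamma^+(v):u\text{ owns }\{u,v\}\}.
\]
Below, $S$ ranges over the list of all $2n$ sets $A_v$ and $B_v$, with
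repetitions.

Fix a vertex $u$. It lies in at most $d_u$ of the sets $A_v$, and each has
size at most $\kappa$. It lies in at most $\min\{\kappa,d_u\}$ of the sets
$B_v$, and each of those has size at most $d_v\le d_u$, since $v\prec u$. As
$\min\{\kappa,d_u\}\le\kappa^{1/s}d_u^{1-1/s}$, we get
\begin{equation}\label{eq:count}
\sum_{S\ni u}|S|^{1/s}\le d_u\,\kappa^{1/s}+\min\{\kappa,d_u\}\,d_u^{1/s}
\le2\kappa^{1/s}d_u.
\end{equation}

Put $f(S)=\sum_{u\in S}d_u^{s-1}$. Then $\wt(v)\le2f(A_v)+2f(B_v)$, again
because $d_v\le d_u$ for $u\in\Gamma^+(v)$. H\"older's inequality gives
$f(S)\le|S|^{1/s}M^{1-1/s}$, with equality when $s=1$. We apply this to one
factor of $f(S)^2$, exchange the sums, and use~\eqref{eq:count}:
\[
\sum_v\wt(v)^2\le8\sum_Sf(S)^2
\le8M^{1-1/s}\sum_u\sum_{S\ni u}|S|^{1/s}\,d_u^{s-1}
\le16\,\kappa^{1/s}M^{1-1/s}\sum_ud_u^s.\qedhere
\]
\end{proof}

The lemma is tight up to the constant $16$. In the complete bipartite graph
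$K_{\kappa,D}$ with $D>\kappa$, the $D$ vertices of the larger side share all
the weight equally. Since $M\ge\kappa D^s$, we get
$\sum_v\wt(v)^2=M^2/D\ge\kappa^{1/s}M^{2-1/s}$.

\section{Putting things together}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T^*=T(M)$. By Lemma~\ref{lem:error}, Lemma~\ref{lem:key}, and
Claim~\ref{clm:basic}, the output of \est$(t)$ satisfies
\[
\EX\,|X-M|\le4M\sqrt{r(M)/t}+2M\sqrt{q(M)/t}\le6M\sqrt{T^*/t}.
\]
Think of the independent estimates $X_1,X_2,X_4,\dots$ as drawn in advance,
and call $X_\ell$ \emph{accurate} if $|X_\ell-M|\le\eps M$. By Markov's
inequality,
\begin{equation}\label{eq:acc}
\Pr[X_\ell\text{ is not accurate}]\le0.06\sqrt{T^*/\ell}.
\end{equation}
Every term in~\eqref{eq:T} has the form $c\,x^{-\beta}$ with $0\le\beta\le1$.
Taking minima and sums, we obtain
\begin{equation}\label{eq:slow}
T(x)\le\max\{1,y/x\}\cdot T(y)\qquad\text{for all }x,y>0.
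\end{equation}

\emph{Running time.} Let $\ell_0$ be the first round with $\ell_0\ge40T^*$.
Since $T^*\ge1/2$, we have $\ell_0\le80T^*$. An accurate $X_\ell$ is at least
$M/2$, so $T(X_\ell)\le2T^*$ by~\eqref{eq:slow}. Thus from round $\ell_0$ on,
an accurate estimate stops the algorithm. By~\eqref{eq:acc}, round $2^j\ell_0$
is reached with probability at most $0.06^{\,j}$. Round $\ell$ costs
$O(\ell/\eps^2)$, so the algorithm stops almost surely, in expected time
\[
O(\eps^{-2})\cdot\Big(\ell_0+\sum_{j\ge0}0.06^{\,j}\cdot2^j\ell_0\Big)
=O(T^*/\eps^2).
\]

\emph{Correctness.} Suppose the algorithm stops in a round $\ell<T^*$. Then
$T(X_\ell)\le\ell/20$, and~\eqref{eq:slow} gives
$T^*\le\max\{1,X_\ell/M\}\cdot\ell/20$. This forces $X_\ell\ge20MT^*/\ell$,
which has probability at most $\ell/(20T^*)$ by Markov's inequality. In a
round $\ell\ge T^*$, a wrong output requires an inaccurate $X_\ell$. Summing
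over the powers of two, the probability of a wrong output is at most
\[
\sum_{\ell<T^*}\frac{\ell}{20T^*}+\sum_{\ell\ge T^*}0.06\sqrt{\frac{T^*}{\ell}}
\ \le\ \frac1{10}+\frac{0.06}{1-2^{-1/2}}\ <\ \frac13.\qedhere
\]
\end{proof}

\end{document}
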